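% Claude. Autonomous unpublished manuscript
\input amstex
\input amsppt.sty

\def\Aut{\operatorname{Aut}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\phi{\varphi}
\NoBlackBoxes

\topmatter
\title
Proper holomorphic self-mappings of quasi-balanced domains in $\Bbb C^2$
\endtitle

\abstract
We describe the non-injective proper holomorphic self-mappings of all bounded pseudoconvex quasi-balanced domains in $\Bbb C^2$ with continuous Minkowski functional. Unless the domain is the bidisc, the symmetrized bidisc or a cyclic branched covering of the latter, such a mapping is a weighted homogeneous polynomial and the domain is its basin of attraction.
\endabstract

\thanks
keywords: proper holomorphic mappings, quasi-balanced domains, basins of attraction, symmetrized bidisc
\endthanks
\endtopmatter

\document

Fix coprime positive integers $p_1,p_2$ and put $\lambda\cdot x:=(\lambda^{p_1}x_1,\lambda^{p_2}x_2)$, $\lambda\in\Bbb C$, $x\in\Bbb C^2$. A domain $D\subset\Bbb C^2$ is {\it quasi-balanced} if $\lambda\cdot D\subset D$ for $|\lambda|\leq1$. For $p_1=p_2=1$ these are the balanced (complete circular) domains. The Minkowski functional of $D$ is $h(x):=\inf\{t>0:t^{-1}\cdot x\in D\}$, and we write $G:=\log h$.

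Throughout, {\bf $D$ is a bounded pseudoconvex quasi-balanced domain in $\Bbb C^2$ and $h$ is continuous}. Thus $G$ is plurisubharmonic, $G(\lambda\cdot x)=G(x)+\log|\lambda|$, $D=\{G<0\}$ and $\partial D=\{G=0\}$. No smoothness of the boundary is assumed.

We call a polynomial mapping $F$ {\it homogeneous of degree $e$} if $F(\lambda\cdot x)=\lambda^e\cdot F(x)$. If $F^{-1}(0)=\{0\}$, then $F$ has multiplicity $e^2$. If moreover $e\geq2$, then the {\it basin} $\{x:F^j(x)\to0\}$ is a domain of the above kind, and $F$ maps it properly onto itself (see \cite{Hub-Pap~1994} and \cite{Ber-Loe~1998} for balanced domains).

There are also non-homogeneous examples. Let $\Bbb D$ be the unit disc. Finite Blaschke products give proper self-mappings of $\Bbb D^2$. Next, for $k\geq1$ put
$$
\Bbb E_k:=\{x\in\Bbb C^2:x_1=\lambda_1+\lambda_2,\ x_2^k=\lambda_1\lambda_2\text{ for some }\lambda_1,\lambda_2\in\Bbb D\}.
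$$
The domain $\Bbb E_1$ is the symmetrized bidisc, and $\Bbb E_k$ is its $k$-fold cyclic branched covering. It is quasi-balanced when $2p_1=kp_2$. Let $B$ be a non-constant finite Blaschke product whose zeros other than $0$ have multiplicities divisible by $k$. Then the formulas
$$
f_1(x)=B(\lambda_1)+B(\lambda_2),\qquad f_2(x)^k=B(\lambda_1)B(\lambda_2)\tag{1}
$$
define a proper self-mapping $f$ of $\Bbb E_k$.

Alexander proved that the Euclidean ball in $\Bbb C^n$, $n\geq2$, has no proper holomorphic self-mappings other than automorphisms (\cite{Ale~1977}). The examples show that this fails for quasi-balanced domains, and the problem is to find all the exceptions. It has been solved under extra assumptions of three kinds. For smooth boundaries there are no exceptions if the type is finite (\cite{Cou-Pan-Suk~2001}) or if $D$ is balanced (\cite{Ops~2006}); see \cite{Jan~2015} for higher dimensions. Among special domains, the complete Reinhardt ones were treated in \cite{Ber-Pin~1995} and the symmetrized bidisc in \cite{Edi-Zwo~2005}. Finally, Berteloot and Patrizio showed that a proper mapping between bounded balanced domains is homogeneous provided that both the mapping and the lowest homogeneous part of its Taylor series vanish exactly at the origin (\cite{Ber-Pat~2000}). Our result needs none of these assumptions. It shows that the examples above are the only ones.

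\proclaim{Theorem 1} Let $f:D\to D$ be a proper holomorphic mapping which is not an automorphism. Then at least one of the following holds.

{\rm(a)} $f$ is a homogeneous polynomial mapping of degree $e\geq2$, and $D$ is its basin.

{\rm(b)} After a possible interchange of the variables and of the weights, a homogeneous polynomial automorphism of $\Bbb C^2$ maps $D$ onto $\Bbb D^2$ or onto $\Bbb E_k$, $k=2p_1/p_2$.
\endproclaim

In case (b) the mappings follow from known results. For $\Bbb D^2$ they are classically given by Blaschke products, and for $\Bbb E_k$ they are given by \thetag{1}. Indeed, every proper mapping $\Bbb D^2\to\Bbb E_1$ has the form $(B_1(u_1)+B_2(u_2),B_1(u_1)B_2(u_2))$ with finite Blaschke products $B_1,B_2$ (\cite{Edi-Zwo~2005}). Apply this to $(f_1,f_2^k)(u_1^k+u_2^k,u_1u_2)$. The invariance under the interchange of $u_1,u_2$ and under $(\epsilon u_1,\epsilon^{-1}u_2)$, $\epsilon^k=1$, gives $B_1(u)=B_2(u)=B(u^k)$. The condition on the zeros of $B$ says that the root $f_2$ exists.

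Note that $\Bbb D^2$ and $\Bbb E_k$ are the basins of $(x_1^2,x_2^2)$ and $(x_1^2-2x_2^k,x_2^2)$. So we get the following characterization.

\proclaim{Corollary 2} The domain $D$ has a non-injective proper holomorphic self-mapping if and only if it is the basin of a homogeneous polynomial mapping.
\endproclaim

For convex balanced domains complex dynamics then gives more.

\proclaim{Corollary 3} Let $D$ be the unit ball of a norm on $\Bbb C^2$ and suppose that it has a non-injective proper holomorphic self-mapping. Then $D$ is linearly equivalent to $\Bbb D^2$, or it is the basin of a lift of a Latt\`es map of signature $(2,2,2,2)$. In particular, the norm is not differentiable on $\Bbb C^2\setminus\{0\}$.
\endproclaim

We shall pull back the generator of the rotations by all proper self-mappings and study the Lie algebra so obtained. Its finite dimensionality leads to (a), or to the bidisc. If it is infinite dimensional, it produces an invariant quadratic differential on the Riemann sphere, and this leads to (b). Holomorphic vector fields tangent to the boundary were used for proper mappings of Reinhardt domains in \cite{Ber-Pin~1995} and \cite{Ber~1998}. The counting of exceptional curves in Lemma 10 follows an idea of \cite{Bed-Bel~1982}. Two results on proper mappings are quoted without proof.

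\proclaim{Proposition 4} {\rm(a) (\cite{Bel~1982}, \cite{Kos~2011})} Every proper holomorphic self-mapping of $D$ extends holomorphically to a neighborhood of $\overline D$.

{\rm(b) (\cite{Ber-Pin~1995})} A bounded complete Reinhardt domain in $\Bbb C^2$ with a non-injective proper holomorphic self-mapping is a bidisc.
\endproclaim

By an {\it orbit} we mean a set $L=(\Bbb C\setminus\{0\})\cdot x$, $x\neq0$. The function $z:=x_1^{p_2}/x_2^{p_1}$ identifies the set of orbits with $\Bbb P^1$. The order $m(L)$ of the stabilizer equals $p_1$ for $z=\infty$, $p_2$ for $z=0$, and $1$ otherwise. Each orbit meets $\partial D$ in a circle, and the normalization of $\overline L\cap D$ is a bijection from $\Bbb D$.

Let $T:=i(p_1x_1\partial/\partial x_1+p_2x_2\partial/\partial x_2)$ be the generator of the rotations $x\mapsto e^{it}\cdot x$. Near any $x\neq0$ there are {\it flow coordinates} $(y,\tau)$, in which $T=\partial/\partial\tau$. In these coordinates
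$$
G=g(y)-\Im\tau,
$$
where $g$ is continuous and subharmonic. In particular, $\partial D$ is a topological manifold of dimension three.

A holomorphic vector field is called {\it tangent} if its local flow, in real time, preserves $\partial D$. By Bony's theorem (\cite{Bon~1969}) this holds exactly when the field is orthogonal, at each point of $\partial D$, to the radius of every ball which touches $\partial D$ there and has interior disjoint from it. So the tangent fields on an open set form a real vector space, closed under locally uniform limits. This space is locally invariant under the flows of its elements, hence it is a Lie algebra.

A point of $\partial D$ is called {\it flat} if $G=-\Im\xi$ near it, with $\xi$ holomorphic. Then $T\xi=1$. Denote by $\Sigma$ the set of the remaining boundary points. In flow coordinates $\Sigma=\{y\in K,\ \Im\tau=g(y)\}$, where $K$ is the support of $\Delta g$.

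\proclaim{Lemma 5} {\rm(a)} Let $\partial D\subset\{\Im\xi=0\}$ near $x\in\partial D$, where $\xi$ is holomorphic and $d\xi(x)\neq0$. Then $x$ is flat, and $Y\xi$ is a function of $\xi$ for every tangent field $Y$. Consequently, local biholomorphisms preserving $\partial D$ preserve $\Sigma$.

{\rm(b)} The set $\Sigma$ is not empty, $K$ has no isolated points, and nowhere dense analytic sets meet $\Sigma$ in nowhere dense subsets of $\Sigma$.

{\rm(c)} If $\phi T$ is tangent near a point of $\Sigma$, then $\phi$ is a real constant.
\endproclaim
\demo{Proof} (a) By the invariance of domain $\partial D=\{\Im\xi=0\}$ near $x$. The function $Y\xi$ is real there, so it is constant on the curves $\{\xi=t\}$, $t\in\Bbb R$. Hence it is a function of $\xi$. In particular, $T\xi=\chi(\xi)$. We have $\chi(\xi(x))\neq0$, because $\partial D$ contains no open piece of an orbit. Replacing $\xi$ by $\int d\xi/\chi(\xi)$ we get $T\xi=1$. Now $G+\Im\xi$ is constant along the orbits and vanishes on $\partial D$, so it is zero.

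(b) If $\Sigma$ were empty, $G$ would extend pluriharmonically across the origin, whereas $G(0)=-\infty$. An isolated point of $K$ would be a removable singularity of the bounded harmonic function $g$. Therefore a holomorphic function vanishing on an open piece of $\Sigma$ vanishes on a family of discs $\{y=c\}$ which has an accumulation point, and so it is zero.

(c) The derivative of $G$ along the flow is $-\Im\phi$, so $\phi$ is real on $\partial D$. If $\phi$ were not constant, (b) would give a point of $\Sigma$ with $d\phi\neq0$. By (a) this point would be flat.
\qed
\enddemo

Let $H$ be a proper holomorphic self-mapping of $D$, extended by Proposition 4. At a boundary point with $\det H'\neq0$ it maps a neighborhood in $\partial D$ onto a neighborhood in $\partial D$, again by the invariance of domain. So $H^*T:=(H')^{-1}(T\circ H)$ is a meromorphic field near $\overline D$, tangent outside a proper analytic set. Let $\frak L$ be the real Lie algebra generated by the fields $H^*T$, where $H$ runs over all proper holomorphic self-mappings of $D$, automorphisms included. Each element of $\frak L$ is meromorphic near $\overline D$ and tangent outside a proper analytic set. Moreover, $T\in\frak L$ and $H^*\frak L\subset\frak L$ for every $H$.

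The finite dimensional case is the shorter one.

\proclaim{Lemma 6} Theorem 1 holds if $\dim\frak L<\infty$.
\endproclaim
\demo{Proof} By H. Cartan's theorem $\Aut D$ is a Lie group acting properly on $D$, and its Lie algebra consists of the complete holomorphic fields. Let $\frak a$ be the space of those elements of $\frak L$ which are holomorphic and complete in $D$.

For every proper $H$ the operator $H^*:\frak L\to\frak L$ is injective, hence bijective. Let $Y=H^*Y'\in\frak a$. Then $Y'\circ H=H'Y$ is holomorphic. As $H$ is proper and onto, $Y'$ is locally bounded, hence holomorphic in $D$. It is complete, because $H$ maps integral curves to integral curves. Thus $(H^*)^{-1}\frak a\subset\frak a$, and comparing dimensions we get $H^*\frak a=\frak a$. In particular, $H^*T\in\frak a$. The flow $\Phi_t$ of this field satisfies $H\circ\Phi_t=e^{it}\cdot H$. So its trajectories are relatively compact, and the flow lies in a compact torus of the identity component $\Aut_0D$.

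Let $\Bbb T\subset\Aut_0D$ be a maximal compact torus containing the rotations. Its elements commute with the rotations, so they are homogeneous polynomial mappings of degree one. By Cartan's uniqueness theorem $\Phi\mapsto\Phi'(0)$ is injective on $\Bbb T$, so $\dim\Bbb T\leq2$.

Suppose that $\dim\Bbb T=2$. The average $\Lambda:=\int_{\Bbb T}\Phi'(0)^{-1}\circ\Phi\,d\Phi$ is homogeneous of degree one and $\Lambda'(0)$ is the identity. Hence $\Lambda$ is a polynomial automorphism, and $\Lambda\circ\Phi=\Phi'(0)\circ\Lambda$ for $\Phi\in\Bbb T$. After diagonalizing the linear torus, $\Lambda(D)$ is a pseudoconvex Reinhardt domain containing $0$, so it is complete. By Proposition 4 it is a bidisc, and (b) holds.

Suppose now that $\dim\Bbb T=1$. Maximal compact tori of a connected Lie group are conjugate. So for every proper $H$ there is a $\Phi\in\Aut_0D$ such that $(H\circ\Phi)^*T$ is a real multiple of $T$. The Taylor expansion shows that $H\circ\Phi$ is then a homogeneous polynomial mapping; its degree is an integer because $p_1,p_2$ are coprime. In particular,
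$$
H^{-1}(0)\text{ is a single point for every proper }H.\tag{5}
$$
Let $F=f\circ\Phi$ be homogeneous. Its degree $e$ is at least $2$, since $f$ is not injective. Take any $\Psi\in\Aut D$. The set $(\Psi\circ F^j)^{-1}(0)$ is invariant under the roots of unity of order $e^j$, and by \thetag{5} it is a single point. For $e^j>\max\{p_1,p_2\}$ this point must be $0$. Hence $\Psi(0)=0$.

So $\Aut_0D$ is a compact connected Lie group of rank one with the non-trivial character $\Psi\mapsto\det\Psi'(0)$. It is therefore the circle of rotations, and $f$ itself is homogeneous. Since $f(\partial D)\subset\partial D$, we have $G\circ f=eG$, which means that $D$ is the basin of $f$.
\qed
\enddemo

We turn to the case of a large algebra. Call $x\in\Sigma$ a {\it corner} if there are holomorphic coordinates $\xi_1,\xi_2$ near $x$ such that $G=\max\{-\Im\xi_1,-\Im\xi_2\}$. Then $T\xi_1=T\xi_2=1$, and near $x$ the set $\Sigma=\{\Im\xi_1=\Im\xi_2=0\}$ consists of corners.

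\proclaim{Lemma 7} If $\dim\frak L>8$, then the corners are dense in $\Sigma$.
\endproclaim
\demo{Proof} Fix $\Bbb R$-independent $Y_1,\ldots,Y_9\in\frak L$. Let $U$ be a small domain with flow coordinates which meets $\Sigma$ and on which these fields are holomorphic and tangent. By Lemma 5(b) it is enough to find a corner in $U$. We shall shrink $U$ around generic points of $\Sigma$ whenever convenient.

First we show that
$$
\text{at a point of $\Sigma\cap U$ the tangent fields span at most a real plane.}\tag{6}
$$
Otherwise the flows of three tangent fields sweep out a real-analytic hypersurface contained in $\Sigma$, which is open in $\partial D$. If its Levi form vanished identically, it would be locally of the form $\{\Im\xi=0\}$, and its points would be flat. So it has a Levi non-degenerate point. There the tangent fields form a space of dimension at most $8$ (\cite{Che-Mos~1974}), a contradiction.

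By Lemma 5(c) some $Y=Y_j$ is not parallel to $T$, and we may assume that $T,Y$ is a holomorphic frame on $U$. The flow of $Y$ preserves $\Sigma$. So through each point of $K$ there passes a real-analytic arc, contained in $K$, on which $g$ is real-analytic. We claim that
$$
\text{near some point, $K$ coincides with such an arc.}\tag{7}
$$

Let $\Cal O$ be the real algebra of holomorphic functions on $U$ which are real on $\Sigma$. Tangent fields map $\Cal O$ into itself. By \thetag{6} every tangent field is a combination of $T$ and $Y$ with coefficients in $\Cal O$. So $\Cal O$ contains a non-constant function $\phi$, and we may assume that $d\phi\neq0$.

If $d\phi\wedge d\psi\not\equiv0$ for some $\psi\in\Cal O$, then near a generic point $\Sigma$ lies in the smooth surface $\{\Im\phi=\Im\psi=0\}$, and \thetag{7} follows. It also follows if $T\phi\equiv0$, since then $K$ lies in the curve $\{\Im\phi=0\}$.

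In the remaining case all elements of $\Cal O$ are functions of $\phi$, and we may assume that $T\phi=\chi(\phi)\neq0$. Take $\int d\phi/\chi(\phi)$ as the new coordinate $\tau$. Then $g=0$ on $K$, and the elements of $\Cal O$ are functions of $\tau$, real for real $\tau$. Write $Y=a\,\partial/\partial y+(Y\tau)\,\partial/\partial\tau$. The function $(\partial a/\partial\tau)/a$ is a coefficient of $[T,Y]$, so it belongs to $\Cal O$. Hence $a$ is the product of a function of $y$ and a function of $\tau$ which is real for real $\tau$. A change of $y$ removes the first factor. Now all $Y_j$ have the form
$$
\alpha(\tau)\,\partial/\partial y+\beta(\tau)\,\partial/\partial\tau,
$$
with $\alpha,\beta$ real for real $\tau$. The flow of $Y$ shows that in a small rectangle $K=\{\Im y\in C\}$ for a closed set $C$. If $C$ has an isolated point, \thetag{7} holds.

Otherwise $C$ contains three points, and $g$ is not identically zero between the outer ones. So there is a strip, bounded by two lines of $K$, in which $g$ is harmonic and not identically zero. As $g$ vanishes on both lines, it is not affine. Thus $g=\Re\gamma$ there, with $\gamma$ holomorphic and $\gamma''\not\equiv0$. Apply Lemma 5(a) to $\xi=\tau-i\gamma(y)$. The function $Y_j\xi=\beta-i\gamma'\alpha$ is annihilated by $\partial/\partial y+i\gamma'\,\partial/\partial\tau$. This gives the first of the equations
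$$
\beta'-(\gamma''/\gamma')\,\alpha-i\gamma'\alpha'=0,\qquad(\gamma''/\gamma')'\,\alpha+i\gamma''\alpha'=0,
$$
and the second is its derivative in $y$. Fixing $y$ with $\gamma'\gamma''\neq0$, we see that all nine pairs $(\alpha,\beta)$ solve one linear system of first order. Its solutions form a real space of dimension $4$. This contradiction proves \thetag{7}.

By the reflection principle, the restrictions of $g$ to the two sides of the arc in \thetag{7} extend across it to harmonic functions $\Re\gamma_1$, $\Re\gamma_2$. The jump of the normal derivative is the density of $\Delta g$, so it is positive at some point. Near this point $g=\max\{\Re\gamma_1,\Re\gamma_2\}$ and $\gamma_1'\neq\gamma_2'$. We get a corner with $\xi_j=\tau-i\gamma_j(y)$.
\qed
\enddemo

The two foliations present at a corner turn out to be global. Below, a quadratic differential on $\Bbb P^1$ is identified with its pull-back to $\Bbb C^2\setminus\{0\}$.

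\proclaim{Lemma 8} Let $\dim\frak L>8$. Then there are a closed meromorphic $1$-form $\theta$ on $\Bbb C^2\setminus\{0\}$ with $\theta(T)=1$ and a meromorphic quadratic differential $q\not\equiv0$ on $\Bbb P^1$ with the following properties.

{\rm(a)} If $G=-\Im\xi$ near a flat point, then $d\xi=\theta\pm\sqrt q$. At a corner, $d\xi_1$ and $d\xi_2$ are the two forms $\theta\pm\sqrt q$.

{\rm(b)} For every proper $H$ the tensor $H^*(\theta^2-q)$ is a meromorphic multiple of $\theta^2-q$.
\endproclaim
\demo{Proof} Fix $Y\in\frak L$ not parallel to $T$. Any $Y'\in\frak L$ can be written as $\phi T+\psi Y$, with $\phi,\psi$ meromorphic near $\overline D$. Define a meromorphic field of endomorphisms by $A(v):=d\phi(v)T+d\psi(v)Y$. Let $G=-\Im\xi$ on an open set meeting $\partial D$. Then $Y'\xi=\phi+\psi\,Y\xi$, so
$$
d\xi\circ A=d(Y'\xi)-\psi\,d(Y\xi).\tag{8}
$$
By Lemma 5(a) this is a multiple of $d\xi$. So $d\xi$ is an eigenvector of the transpose of $A$.

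Fix a corner. There $Y\xi_j=a_j(\xi_j)$ and $Y'\xi_j=b_j(\xi_j)$ with meromorphic $a_j,b_j$, and $\psi=(b_1-b_2)/(a_1-a_2)$. By \thetag{8} the eigenvalues of $A$ are $b_j'-\psi a_j'$, $j=1,2$. Suppose that they coincide for every $Y'$, that is,
$$
(b_1'-b_2')(a_1-a_2)=(b_1-b_2)(a_1'-a_2').
$$
Take nine independent elements of $\frak L$ and a generic point $\xi^0$. Some non-trivial real combination $Y'$ of them satisfies $b_j(\xi_j^0)=b_j'(\xi_j^0)=0$ for $j=1,2$. Putting $\xi_2=\xi_2^0$ we get a homogeneous linear equation of first order for $b_1$, so $b_1=0$. In the same way $b_2=0$, a contradiction.

Choose, then, $Y'$ for which the eigenvalues are different. Let $\eta_\pm$ be the corresponding $1$-forms, normalized by $\eta_\pm(T)=1$. The symmetric expressions
$$
\theta:=\tfrac12(\eta_++\eta_-),\qquad q:=\tfrac14(\eta_+-\eta_-)^2
$$
are meromorphic near $\overline D$, and they satisfy (a). Near the corner, and hence everywhere, $\theta$ is closed, $\theta$ and $q$ are invariant under the flow of $T$, and $q(T,\cdot)=0$. So both extend to $\Bbb C^2\setminus\{0\}$, and $q$ comes from $\Bbb P^1$.

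By Lemmas 5 and 7, $H$ maps a neighborhood of some corner biholomorphically onto a neighborhood of a corner. It carries the complex curves in $\partial D$ to complex curves in $\partial D$. This gives (b) near that corner, and so everywhere.
\qed
\enddemo

Call an orbit {\it special} if $\theta$ has a pole along it or $q$ has a zero or a pole along it. There are finitely many special orbits. Away from them the forms $\theta\pm\sqrt q$ are holomorphic and independent.

\proclaim{Lemma 9} Let $\dim\frak L>8$, and let $\sigma,u$ denote local primitives of $\theta,\sqrt q$. Outside finitely many orbits we have locally
$$
G=V(\Im u)-\Im\sigma,\quad\text{where $V(t)=c\pm t$ or $V(t)=c+|t-t_0|$.}
$$
\endproclaim
\demo{Proof} Away from the special orbits $(u,\sigma)$ are flow coordinates, so $G=v(u)-\Im\sigma$. By Lemma 8(a) we have $dv=\pm d\Im u$ outside $K$. By Lemma 7 the set $K$ is nowhere dense. So we only need to work near a point of $K$.

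Fix $Y\in\frak L$ not parallel to $T$. It is holomorphic, tangent and independent of $T$ outside a proper analytic set. This set contains only finitely many of the circles $L\cap\partial D$. We exclude the corresponding orbits, and work near a point of $\Sigma$ outside the analytic set.

At the corners $Y\xi_1$ and $Y\xi_2$ are real, hence so are $Yu$ and $Y\sigma$. By density they are real on $\Sigma$. Also $Yu\neq0$. So on $\Sigma$ the flow of $Y$ moves $\Re u$ and preserves $\Im u$ and $\Im\sigma$. It follows that $K$ is locally a union of horizontal segments, on each of which $v$ is constant. Together with the formula for $dv$ this gives $v=V(\Im u)$. The function $V$ is convex and $V'=\pm1$ on a dense open set. Since $V'$ is monotone, $V$ has the stated form.
\qed
\enddemo

So far we have not used that some proper self-mapping fails to be injective. This enters in the next lemma. In flow coordinates with $L=\{y=0\}$ we have $q=Q(y)\,dy^2$. Let $n(L)$ be the order of $Q$ at $0$.

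\proclaim{Lemma 10} Let $\dim\frak L>8$ and let $f$ be as in Theorem 1. Then $n(L)\leq0$ for every orbit $L$.
\endproclaim
\demo{Proof} Let $\Cal Z$ be the finite set of orbits with $n(L)>0$, and suppose that it is not empty. For $L\in\Cal Z$ put $\nu(L):=1+n(L)/2>1$.

First, $\theta$ has no pole along $L\in\Cal Z$. To see this write $\theta=d\tau+R(y)\,dy$. By Lemma 9, for small $y\neq0$ the function $g$ is locally Lipschitz and $|dg+\Im(R\,dy)|\leq|Q|^{1/2}|dy|$. Since $g$ is bounded, $\Im\int R\,dy$ is bounded along every radius. So $R$ has at most a simple pole, with a real residue. Integration over small circles shows that the residue is zero. Consequently, near each point of $L$ there are flow coordinates $(y,\sigma)$ with
$$
L=\{y=0\},\qquad\theta\pm\sqrt q=d(\sigma\pm y^{\nu}),\qquad\nu=\nu(L).\tag{9}
$$
Such coordinates in the target will be written $(y_*,\sigma_*)$.

Let $L'$ be an irreducible component of $f^{-1}(\overline L\cap D)$. Near a generic point of $L'$ there are coordinates $(y,s)$ with $y_*\circ f=y^l$ and $\sigma_*\circ f=s$, for some $l\geq1$. By Lemma 8(b) the forms $\theta\pm\sqrt q$ are proportional to $d(s\pm y^{l\nu})$. Their kernels tend to each other as $y\to0$, so $L'$ lies in the closure of a special orbit. Then $T$ is tangent to $L'$, and so $Ts\neq0$. Normalizing the two forms to take the value $1$ on $T$, we get
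$$
2\sqrt q\,(\partial/\partial y)=\pm l\nu y^{l\nu-1}\Bigl(\frac1{T(s+y^{l\nu})}+\frac1{T(s-y^{l\nu})}\Bigr).
$$
Therefore this orbit belongs to $\Cal Z$, and its number $\nu$ equals $l\nu(L)$.

Different elements of $\Cal Z$ give different components, and $\Cal Z$ is finite. So each of them gives exactly one component, and $f$ permutes $\Cal Z$. Replacing $f$ by an iterate, we may assume that $f^{-1}(\overline L\cap D)=\overline L\cap D$ for some $L\in\Cal Z$. Then $l=1$. Hence $f$ acts on the normalization $\Bbb D$ of $\overline L\cap D$ as a Blaschke product $b$ whose degree is the multiplicity $d\geq2$ of $f$. Here $0\in\Bbb D$ corresponds to the origin. We claim that
$$
\text{all critical points of $b$ lie in $\{0\}\cup b^{-1}(0)$.}\tag{10}
$$

Take $a\in L\cap D$ with $f(a)\neq0$, and use the coordinates \thetag{9} at $a$ and at $f(a)$. We have $y_*\circ f=yE$, where $E$ has no zeros. Put $y=t^2$. By Lemma 8(b), for a suitable square root $E^\nu$ of $E^{2\nu}$,
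$$
\sigma_*\circ f\pm t^{2\nu}E^\nu=\beta_\pm(\sigma\pm t^{2\nu})\tag{11}
$$
with holomorphic $\beta_\pm$. Setting $t=0$ we see that $\beta_+=\beta_-=:\beta$ is the local expression of $b$. Subtract the two equalities, divide by $2t^{2\nu}$ and let $t\to0$. This gives $\beta'(\sigma)=E(0,\sigma)^\nu\neq0$, which proves \thetag{10}.

The same argument applies to $b\circ b$. Suppose that $b(0)\neq0$. The product $b$ has a critical point, which is either $0$ or a zero of $b$. In both cases some zero of $b$ is a critical point of $b\circ b$. It is different from $0$ and its image is $b(0)\neq0$, contrary to \thetag{10} for $b\circ b$. Thus $b(0)=0$, and all $d-1$ critical points of $b$ are zeros of $b$. This is possible only for $b(\lambda)=c\lambda^d$.

Hence $\beta'\equiv d$, and \thetag{11} gives $f'T=d\,(T\circ f)$. So $f$ is homogeneous of degree $d$. But then its multiplicity is $d^2$, and not $d$.
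\qed
\enddemo

It remains to identify the domain from $q$.

\demo{Proof of Theorem 1} In view of Lemma 6 we may assume that $\dim\frak L=\infty$. If $q$ has order $n_0$ at the point of $\Bbb P^1$ corresponding to $L$, then $n(L)+2=m(L)(n_0+2)$. So Lemma 10 gives
$$
\gathered
\text{$q$ has no zeros on $\Bbb P^1$, every point with $m>1$ is a pole,}\\
\text{and $m\leq2$ at each simple pole.}
\endgathered\tag{12}
$$
The orders of the poles add up to $4$. They are therefore $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$ or $(1,1,1,1)$. In each case there is a holomorphic $Z:\Bbb C\to\Bbb P^1$ with $Z^*q=du^2$, whose image omits only the multiple poles. Up to an affine change of $u$ and a M\"obius transformation, $Z$ is respectively $u$, $u^2$, $e^{iu}$, $\cos u$ or a Weierstrass function.

Let $\mu$ be the measure on $\Bbb P^1$ given by $\Delta g$ in flow coordinates with $y=z$. It is finite and has no atoms, because $g$ is continuous. From now on $K\subset\Bbb P^1$ denotes its support. We claim that
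$$
\text{$Z^{-1}(K)$ is a single horizontal line, and $Z^*\mu$ is twice its length measure.}\tag{13}
$$
By Lemma 9, outside a closed discrete set $S\subset\Bbb C$ we have $dG+\Im\theta=\epsilon(u)\,d\Im u$. Here $\epsilon$ is locally a non-decreasing function of $\Im u$, with values $\pm1$, which jumps exactly on $Z^{-1}(K)$. So $\epsilon$ jumps at most once on a vertical line missing $S$. Each horizontal line missing $S$ either lies in $Z^{-1}(K)$ or carries a constant value of $\epsilon$. Hence $\epsilon$ is the sign of $\Im u-t_0$ for some $t_0\in[-\infty,\infty]$. As $K$ is non-empty and has no isolated points, $t_0$ is finite and \thetag{13} follows.

The line in \thetag{13} is invariant under all mappings $u\mapsto\pm u+c$ which preserve $Z$. This excludes the Weierstrass function. The cases $u$ and $u^2$ are excluded because $\mu$ is finite. Two possibilities remain, each in a suitable projective coordinate $\zeta$:

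(i) the poles are $0,\infty$, and $\mu$ is proportional to the length on $\{|\zeta|=1\}$;

(ii) the poles are $\pm2,\infty$, the last one double, and $\mu$ is proportional to the equilibrium measure $d\zeta/\sqrt{4-\zeta^2}$ of $[-2,2]$.

Note that $\mu$, even if known only up to a factor, determines $G$ up to an additive constant. Indeed, the difference of two such functions descends to a continuous function on $\Bbb P^1$, which is subharmonic or superharmonic. The constant is removed by a mapping $x\mapsto\lambda\cdot x$. Note also that homogeneous polynomial automorphisms of $\Bbb C^2$ induce all M\"obius transformations which fix the points with $m>1$. For $p_1=p_2=1$ one takes linear mappings, for $p_2=1<p_1$ the mappings $(ax_1+bx_2^{p_1},x_2)$, symmetrically for $p_1=1<p_2$, and diagonal mappings otherwise.

In case (i) we may therefore assume, by \thetag{12}, that $\zeta=z$. The function $G_0$ of the bidisc satisfies
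$$
G_0-\tfrac1{p_2}\log|x_2|=\tfrac1{p_1p_2}\log^+|z|.
$$
So $G-G_0$ is constant, and $D$ is a bidisc.

In case (ii) at most one simple pole has $m=2$, since $p_1,p_2$ are coprime. By \thetag{12} we may assume, interchanging the variables if necessary, that the double pole is $z=\infty$ and that either $p_2=1$ and $K=[-2,2]$, or $p_2=2$ and $K=[0,4]$. Put $k:=2p_1/p_2$. The function of $\Bbb E_k$ is $G_0=\frac1{p_1}\log\max\{|\lambda_1|,|\lambda_2|\}$. With $\omega:=\lambda_1/\lambda_2$ we have
$$
G_0-\tfrac1{p_2}\log|x_2|=\tfrac1{2p_1}\bigl|\log|\omega|\bigr|,\qquad z^{2/p_2}=2+\omega+\omega^{-1}.
$$
The right-hand side of the first formula is thus a multiple of the Green function of $K$ with pole at infinity. So $G-G_0$ is again constant, and $D$ is equivalent to $\Bbb E_k$.
\qed
\enddemo

\demo{Proof of Corollary 3} Here $p_1=p_2=1$ and $h$ is the norm. By Corollary 2, $D$ is the basin of a homogeneous $F$ of degree $e\geq2$. Let $r$ be the rational function induced by $F$. Then $G$ is pluriharmonic over the Fatou set of $r$, and $\mu$ is proportional to the measure of maximal entropy (\cite{Hub-Pap~1994}).

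Suppose first that $r$ has a Fatou component $U$. Take a linear form $\ell_U$ with $|\ell_U|\leq h$ and with equality at a point over $U$. By the maximum principle $h=|\ell_U|$ over $U$. Hence $\ell_{r(U)}\circ F$ is a constant multiple of $\ell_U^e$. So the zeros $a_U\in\Bbb P^1$ of the forms $\ell_U$ make up a backward invariant set, each point of which has a single preimage. By the Riemann--Hurwitz formula there are at most two of them. They are thus exceptional points of $r$, and lie in the Fatou set. Since $a_U\notin U$, there are exactly two. Therefore $r$ is conjugate to $z^{\pm e}$, and $D$ is a bidisc.

Suppose now that the Julia set is $\Bbb P^1$. By ergodicity $\mu$ is absolutely continuous or singular. In the first case $r$ has a parabolic orbifold by Zdunik's theorem (\cite{Zdu~1990}). In the second case put $g(z):=\log h(z,1)$. Since $e^g$ is convex, the gradient of $g$ has locally bounded variation. By Alberti's theorem (\cite{Alb~1993}) the singular part of the Hessian of $g$ has rank one, and its trace is $\mu$. So its kernel is a line field defined $\mu$-almost everywhere. This line field is $r$-invariant, because $g\circ r-eg$ is harmonic outside a finite set. By \cite{Fis-Urb~2000}, a rational function with an invariant line field for the measure of maximal entropy has a parabolic orbifold, unless its Julia set lies in a real-analytic curve.

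So in both cases $r$ is a Latt\`es map, and $\mu$ is the image of the Haar measure of a torus. Near an orbifold point of order $j\geq2$ we then have $g=c|\zeta|^{2/j}+(\text{a harmonic function})$, with $c>0$, in a suitable local coordinate $\zeta$. As a norm is Lipschitz, $j=2$, and the norm is not differentiable over that point. The norm of the bidisc is not differentiable either.
\qed
\enddemo

\Refs
\widestnumber\key{Cou-Pan-Suk~2001}

\ref\key Alb~1993\by G. Alberti\paper Rank one property for derivatives of functions with bounded variation\jour Proc. Roy. Soc. Edinburgh Sect. A\vol123\yr1993\pages239--274\endref

\ref\key Ale~1977\by H. Alexander\paper Proper holomorphic mappings in $\Bbb C^n$\jour Indiana Univ. Math. J.\vol26\yr1977\pages137--146\endref

\ref\key Bed-Bel~1982\by E. Bedford, S. Bell\paper Proper self maps of weakly pseudoconvex domains\jour Math. Ann.\vol261\yr1982\pages47--49\endref

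\ref\key Bel~1982\by S. Bell\paper The Bergman kernel function and proper holomorphic mappings\jour Trans. Amer. Math. Soc.\vol270\yr1982\pages685--691\endref

\ref\key Ber~1998\by F. Berteloot\paper Holomorphic vector fields and proper holomorphic self-maps of Reinhardt domains\jour Ark. Mat.\vol36\yr1998\pages241--254\endref

\ref\key Ber-Loe~1998\by F. Berteloot, J.-J. Loeb\paper Spherical hypersurfaces and Latt\`es rational maps\jour J. Math. Pures Appl.\vol77\yr1998\pages655--666\endref

\ref\key Ber-Pat~2000\by F. Berteloot, G. Patrizio\paper A Cartan theorem for proper holomorphic mappings of complete circular domains\jour Adv. Math.\vol153\yr2000\pages342--352\endref

\ref\key Ber-Pin~1995\by F. Berteloot, S. Pinchuk\paper Proper holomorphic mappings between bounded complete Reinhardt domains in $\Bbb C^2$\jour Math. Z.\vol219\yr1995\pages343--356\endref

\ref\key Bon~1969\by J.-M. Bony\paper Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es\jour Ann. Inst. Fourier\vol19\yr1969\pages277--304\endref

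\ref\key Che-Mos~1974\by S. S. Chern, J. K. Moser\paper Real hypersurfaces in complex manifolds\jour Acta Math.\vol133\yr1974\pages219--271\endref

\ref\key Cou-Pan-Suk~2001\by B. Coupet, Y. Pan, A. Sukhov\paper Proper holomorphic self-maps of quasi-circular domains in $\Bbb C^2$\jour Nagoya Math. J.\vol164\yr2001\pages1--16\endref

\ref\key Edi-Zwo~2005\by A. Edigarian, W. Zwonek\paper Geometry of the symmetrized polydisc\jour Arch. Math. (Basel)\vol84\yr2005\pages364--374\endref

\ref\key Fis-Urb~2000\by A. M. Fisher, M. Urba\'nski\paper On invariant line fields\jour Bull. London Math. Soc.\vol32\yr2000\pages555--570\endref

\ref\key Hub-Pap~1994\by J. H. Hubbard, P. Papadopol\paper Superattractive fixed points in $\Bbb C^n$\jour Indiana Univ. Math. J.\vol43\yr1994\pages321--365\endref

\ref\key Jan~2015\by J. Janardhanan\paper Proper holomorphic mappings of balanced domains in $\Bbb C^n$\jour Math. Z.\vol280\yr2015\pages257--268\endref

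\ref\key Kos~2011\by \L. Kosi\'nski\paper Geometry of quasi-circular domains and applications to tetrablock\jour Proc. Amer. Math. Soc.\vol139\yr2011\pages559--569\endref

\ref\key Ops~2006\by E. Opshtein\paper Dynamique des applications holomorphes propres de domaines r\'eguliers et probl\`eme de l'injectivit\'e\jour Math. Ann.\vol335\yr2006\pages1--30\endref

\ref\key Zdu~1990\by A. Zdunik\paper Parabolic orbifolds and the dimension of the maximal measure for rational maps\jour Invent. Math.\vol99\yr1990\pages627--649\endref

\endRefs

\enddocument
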